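\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title[Effective non-vanishing for hyperk\"ahler varieties]{A short proof of Kawamata's effective non-vanishing for hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Jiang proved that a nef and big line bundle on a hyperk\"ahler variety of dimension at most six has a nonzero section, by showing that the fourth Todd class is quasi-effective. Jiang later treated all dimensions and all Todd classes. Both proofs rest on Rozansky--Witten theory and the Hodge--Riemann relations. We obtain these results from one computation in a tangent space: the Todd form of a hyperk\"ahler metric, multiplied by a power of the K\"ahler form, is a Gaussian average of sums of squares.
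\end{abstract}
\maketitle

\section{Introduction}
All varieties in this note are complex, and $i=\sqrt{-1}$.

The effective non-vanishing problem of Ambro and Kawamata \cite{ambro, kawamata2} asks whether the hypotheses that make the higher cohomology of a nef line bundle vanish also force it to have a section. When the first Chern class is trivial, it takes the following form.

\begin{conjecture}[{\cite[Conjecture 1.2]{CJ}}]\label{conj}
On a smooth projective variety whose real first Chern class vanishes, every nef and big line bundle has a nonzero global section.
\end{conjecture}

A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form. If $X$ is projective, we call it a \emph{hyperk\"ahler variety}. The first main theorem of Cao and Jiang \cite[Theorem 1.4, Corollary 3.4]{CJ} is Conjecture \ref{conj} for hyperk\"ahler varieties of dimension at most six, with the bound $h^0\geq 5$ in dimension six. Jiang \cite{jiang} extended it to all dimensions. The purpose of this note is to give a simpler proof, which is the same in every dimension.

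\begin{theorem}[= Corollary \ref{nonvanishing}]\label{main1}
If $L$ is a nef and big line bundle on a hyperk\"ahler variety $X$ of dimension $2n$, then $h^0(X,L)\geq n+2$.
\end{theorem}

As in \cite{CJ}, this is deduced from a statement about the Todd classes $\td_j(X)\in H^{2j}(X,\bR)$. Following that paper, we call a class in $H^{2j}(X,\bR)$ \emph{quasi-effective} if its intersection number with $L^{\dim X-j}$ is non-negative for every nef line bundle $L$.

\begin{theorem}[= Theorem \ref{todd}]\label{main2}
Let $X$ be a hyperk\"ahler variety of dimension $2n$, and let $0\leq k\leq n$. Then $\td_{2k}(X)$ is quasi-effective, and $\int_X\td_{2k}(X)\cdot L^{2n-2k}>0$ whenever $L$ is nef and big.
\end{theorem}

The case $k=2$ is \cite[Theorem 3.2]{CJ}. The proof there writes $2880\td_4=(7c_2^2-4c_4)+5c_2^2$. The first summand is handled by Nieper's formula for $\sqrt{\td}$ \cite{nieper} and the inequality of Hitchin and Sawon \cite{HS}, both of which come from Rozansky--Witten theory and a case of the wheeling theorem. The second is handled, following Guan \cite{guan}, by projecting $c_2$ to $\operatorname{Sym}^2H^2(X)$ and applying the Hodge--Riemann relations. For general $k$, Jiang \cite{jiang} constructs a Lefschetz-type decomposition of $\sqrt{\td}$ by Rozansky--Witten theory and applies the Hodge--Riemann relations to its pieces.

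None of these tools is needed below. By Euler's product for $\sinh$, the Todd form is a product of inverse determinants, hence a Gaussian average of forms $\exp(i\eta)$. Each $\eta$ is a real $(1,1)$-form built from the curvature, and its eigenvalues come in pairs $\pm a_j$. The positivity is then that of $(1+ia_j)(1-ia_j)=1+a_j^2$, and it holds at every point of $X$.

The closest earlier argument is due to Fu, Wang, Wang and Zheng \cite[Section 2]{FWWZ}. They use this pairing of eigenvalues to find the signs of the Segre forms of a hyperk\"ahler metric, starting from the description of Segre forms as averages of powers of the curvature \cite{mourougane, guler, diverio}. Their inequality for $s_4=c_2^2-c_4$ would also give the case $k=2$, if combined with the Hodge-theoretic inequality for $c_2^2$ mentioned above. What we add is that the pairing survives real linear combinations, so that it applies directly to the whole Todd form. The representation of the $\hat A$-form as a Gaussian average is a version of L\'evy's area formula, familiar from Bismut's proof of the index theorem \cite{bismut}. Euler's product and an integral over auxiliary vectors are also used by Daura Serrano, Gohr, Lawn and Schedler \cite[Section 6]{DGLS} to obtain positivity from the $\hat A$-class in quaternion-K\"ahler geometry.

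Projectivity enters only when we pass from K\"ahler classes to line bundles. The argument therefore also proves that the Riemann--Roch polynomial of every hyperk\"ahler manifold has positive coefficients, which is \cite[Theorem 1.1]{jiang}. We do not revisit the results of \cite{CJ} on Calabi--Yau varieties.

\section{Hyperk\"ahler varieties}
\subsection{Preliminaries}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$, with complex structure $I$. We use two basic consequences of Yau's theorem (\cite{yau}, \cite{beauville}):
\begin{enumerate}
\item every K\"ahler class contains the form $\omega=g(I\cdot,\cdot)$ of a \emph{hyperk\"ahler metric}, that is, a K\"ahler metric $g$ admitting a parallel orthogonal complex structure $J$ with $IJ=-JI$;
\item $\int_X\td_{2n}(X)=\chi(X,\OO_X)=n+1$.
\end{enumerate}

Let $R$ be the Riemann curvature of such a metric, and regard the tangent bundle as a complex vector bundle by means of $I$. In a unitary frame, $\Theta=\frac{i}{2\pi}R$ is a $2n\times 2n$ matrix of $2$-forms. Since $c_1(X)=0$ and $\frac{x}{1-e^{-x}}=e^{x/2}\frac{x/2}{\sinh(x/2)}$, Chern--Weil theory represents $\td(X)$ by the closed form
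\begin{equation}\label{toddform}
\tau=\det\left(\frac{\sinh(\Theta/2)}{\Theta/2}\right)^{-1}=\tau_0+\tau_2+\dots+\tau_{2n},
\end{equation}
where $\tau_{2k}$ has degree $4k$. In particular, the odd Todd classes vanish.

The following result of Fujiki serves only to carry strict inequalities from K\"ahler classes to nef and big classes. Theorem \ref{main1} does not depend on it.

\begin{theorem}[{\cite{fujiki}, \cite[Corollary 23.17]{GHJ}}]\label{fujiki}
There are a quadratic form $q_X$ on $H^2(X,\bR)$, positive on K\"ahler classes, and real constants $C_0,\dots,C_n$ such that
\[
\int_X\td_{2k}(X)\cdot\alpha^{2n-2k}=C_k\,q_X(\alpha)^{n-k}
\qquad\text{for all }\alpha\in H^2(X,\bR)\text{ and }0\leq k\leq n.
\]
\end{theorem}

\subsection{Quasi-effectivity of Todd classes}

\begin{theorem}\label{todd}
Let $X$ be a hyperk\"ahler variety of dimension $2n$, let $L$ be a nef line bundle on $X$, and let $0\leq k\leq n$. Then
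\[
\int_X\td_{2k}(X)\cdot L^{2n-2k}\geq 0,
\]
with strict inequality if $L$ is also big.
\end{theorem}

The sign comes from the following piece of linear algebra. We write $e_k$ for the $k$-th elementary symmetric polynomial.

\begin{lemma}[{cf. \cite[Section 2]{FWWZ}}]\label{pairs}
Let $g$ be a hyperk\"ahler metric on $X$, and let $p\in X$. Let $B$ be a skew-adjoint endomorphism of $T_pX$ commuting with $I$ and $J$, and put $\eta=g(B\cdot,\cdot)$. Then there are real numbers $a_1,\dots,a_n$ such that, for $0\leq k\leq n$,
\begin{equation}\label{squares}
\frac{(i\eta)^{2k}}{(2k)!}\wedge\frac{\omega^{2n-2k}}{(2n-2k)!}
=e_k(a_1^2,\dots,a_n^2)\,\frac{\omega^{2n}}{(2n)!}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\eta=\omega(A\cdot,\cdot)$, where $A=-IB$ is a Hermitian endomorphism of $(T_pX,I)\cong\bC^{2n}$. As $AJ=-JA$, the map $J$ exchanges the eigenspaces of $A$ for $a$ and $-a$. So the $2n$ eigenvalues of $A$ can be listed as $\pm a_1,\dots,\pm a_n$. Computing in a unitary basis of eigenvectors, we get
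\[
(\omega+is\eta)^{2n}=\prod_{j=1}^n(1+isa_j)(1-isa_j)\cdot\omega^{2n}
=\prod_{j=1}^n(1+s^2a_j^2)\cdot\omega^{2n}.
\]
Comparing the coefficients of $s^{2k}$ gives \eqref{squares}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{todd}]
Fix a K\"ahler class, a hyperk\"ahler metric $g$ whose form $\omega$ lies in it, and a point $p\in X$. Identify $T_pX$ with $\bC^{2n}$ by a unitary basis.

By Lemma \ref{euler}, there are real numbers $t_1,\dots,t_r$ such that $\frac{\sinh(x/2)}{x/2}\equiv\prod_m(1-it_mx)$ modulo $x^{2n+1}$. Since $\Theta^{2n+1}=0$, we may substitute this into \eqref{toddform}. Applying the Gaussian formula of Lemma \ref{gauss} to each factor, we obtain at $p$
\begin{equation}\label{average}
\tau=\prod_{m=1}^r\det(1-it_m\Theta)^{-1}=\int\exp(i\eta_{\bv})\,d\mu(\bv),
\qquad
\eta_{\bv}=\sum_{m=1}^r t_m\,v_m^*\Theta v_m.
\end{equation}
Here $\bv=(v_1,\dots,v_r)$ runs over $(T_pX)^r$, with the standard Gaussian measure $\mu$.

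We claim that Lemma \ref{pairs} applies to $\eta_{\bv}$. For $\xi,\zeta\in T_pX$, the endomorphism $\Theta(\xi,\zeta)=\frac1{2\pi}IR(\xi,\zeta)$ is Hermitian. The pair symmetry of the Riemann tensor therefore gives
\[
2\pi\,(v^*\Theta v)(\xi,\zeta)=g\big(IR(\xi,\zeta)v,v\big)
=-g\big(R(\xi,\zeta)v,Iv\big)=-g\big(R(v,Iv)\xi,\zeta\big).
\]
Thus $\eta_{\bv}=g(B\cdot,\cdot)$ with $B=-\frac1{2\pi}\sum_mt_mR(v_m,Iv_m)$. This endomorphism is skew-adjoint, and it commutes with $I$ and $J$ because they are parallel. This proves the claim.

Let $a_j(\bv)$ be the real numbers given by the lemma. By \eqref{squares} and \eqref{average},
\begin{equation}\label{pointwise}
\tau_{2k}\wedge\frac{\omega^{2n-2k}}{(2n-2k)!}
=\left(\int e_k\big(a_1(\bv)^2,\dots,a_n(\bv)^2\big)\,d\mu(\bv)\right)\frac{\omega^{2n}}{(2n)!}\ \geq\ 0
\end{equation}
at every point $p$. Hence $\int_X\td_{2k}(X)\cdot[\omega]^{2n-2k}\geq0$ for every K\"ahler class. Nef classes are limits of K\"ahler classes, so the first assertion follows.

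We turn to strictness. Since $\int_X\tau_{2n}=n+1\neq0$, the case $k=n$ of \eqref{pointwise} provides $p$ and $\bv$ for which no $a_j(\bv)$ vanishes. At this $p$, and for any $k$, the integrand in \eqref{pointwise} is positive at $\bv$. It is also non-negative everywhere, and continuous by \eqref{squares}. So the form \eqref{pointwise} is positive at $p$, and its integral over $X$ is positive. Thus all the constants $C_k$ in Theorem \ref{fujiki} are positive. If $L$ is nef and big, then $q_X(L)\geq0$ and $C_0\,q_X(L)^n=L^{2n}>0$. Hence $q_X(L)>0$, and $C_k\,q_X(L)^{n-k}>0$.
\end{proof}

\begin{corollary}\label{nonvanishing}
If $L$ is a nef and big line bundle on a hyperk\"ahler variety $X$ of dimension $2n$, then
\[
h^0(X,L)\geq n+2.
\]
\end{corollary}
\begin{proof}
As $K_X$ is trivial, the Kawamata--Viehweg theorem \cite{kawamata1, viehweg} gives $H^j(X,L)=0$ for $j>0$. By the Hirzebruch--Riemann--Roch formula and the first assertion of Theorem \ref{todd},
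\[
h^0(X,L)=\sum_{k=0}^n\int_X\td_{2k}(X)\cdot\frac{L^{2n-2k}}{(2n-2k)!}
\geq\frac{L^{2n}}{(2n)!}+\chi(X,\OO_X)>n+1.\qedhere
\]
\end{proof}

\begin{remark}
In dimension at most six, the case treated in \cite{CJ}, the corollary needs only the quasi-effectivity of $\td_2$ and $\td_4$. Lemma \ref{euler} can then be replaced by the explicit choice $r=5$ and $t_1=\dots=t_5=1/\sqrt{60}$. Indeed, the odd Chern classes of $X$ vanish in real cohomology, so for this choice the product in \eqref{average} represents
\[
\Big(1-\frac{c_2}{60}+\frac{c_4}{3600}-\cdots\Big)^{-5}
=1+\frac{c_2}{12}+\frac{3c_2^2-c_4}{720}+\cdots,
\]
and the three terms displayed are $1$, $\td_2(X)$ and $\td_4(X)$.
\end{remark}

\section{Appendix}
We prove here the two facts from calculus that were used in \eqref{average}.

\begin{lemma}\label{euler}
For every $n\geq1$ there are finitely many real numbers $t_1,\dots,t_r$ such that
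\[
\frac{\sinh(x/2)}{x/2}\equiv\prod_{m=1}^r(1-it_mx)\pmod{x^{2n+1}}.
\]
\end{lemma}
\begin{proof}
Put $z=x^2$ and $f_m=1+z/(2\pi m)^2$. By Euler's formula, the left side is $\prod_{m\geq1}f_m$. For $N>n$, let $Q_N(z)$ be the Taylor polynomial of order $n$ of $f_1\cdots f_n\prod_{m>N}f_m$. As $N\to\infty$, it tends coefficientwise to $f_1\cdots f_n$, which has $n$ simple negative roots. Sign changes persist under small perturbations, so for large $N$ the real polynomial $Q_N$ also has $n$ negative roots. Then $Q_Nf_{n+1}\cdots f_N$ has constant term $1$ and only negative real roots, and it agrees with $\prod_{m\geq1}f_m$ modulo $z^{n+1}$. Such a polynomial is a product of factors $1+t^2z=(1-itx)(1+itx)$ with $t$ real.
\end{proof}

\begin{lemma}\label{gauss}
Let $\mu$ be the measure on $\bC^d$ with density $\pi^{-d}e^{-|v|^2}$. Let $M$ be a $d\times d$ matrix of complex-valued $2$-forms on a finite-dimensional vector space. Then
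\[
\int_{\bC^d}\exp(v^*Mv)\,d\mu(v)=\det(1-M)^{-1}.
\]
\end{lemma}
\begin{proof}
The entries of $M$ commute, and in each degree the assertion is a universal polynomial identity in these entries. The Hermitian matrices are a real form of the space of complex matrices, so it suffices to prove the formula when $M$ is a Hermitian matrix of numbers, of norm less than $1$. In that case the exponential series may be integrated term by term, by dominated convergence. A unitary change of variables makes $M$ diagonal, and the formula reduces to $\pi^{-1}\int_{\bC}e^{-(1-\lambda)|w|^2}=(1-\lambda)^{-1}$ for real $\lambda<1$.
\end{proof}

\end{document}
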